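\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[paper=a4paper]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title[Components of hyperbolic Julia sets]{A short proof of the structure
theorem for hyperbolic polynomial automorphisms of $\C^2$ with disconnected
Julia sets}
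\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujardin and Lyubich proved that if a hyperbolic polynomial automorphism of
$\C^2$ is sufficiently dissipative and has a disconnected Julia set, then all
the non-trivial components of this set are attracted to finitely many periodic
ones, called quasi-solenoids. We give a short proof of their theorem, including
its assertions about the filled Julia set and about attracting points.
Finiteness comes from a pigeonhole argument inside the Julia set, which replaces
the classification of semi-local components. The proof also covers the
borderline case $\abs{\jac f}=1/\deg f$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preamble on hyperbolic sets}
Smale's spectral decomposition divides a hyperbolic system into basic sets
according to recurrence. It says little about their connected components: a
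mixing basic set may be connected, like a solenoid, or totally disconnected,
like a horseshoe.

For a hyperbolic polynomial automorphism of $\C^2$, Bedford and Smillie
\cite{bs1} showed that the Julia set is a single basic set. They later
characterized its connectedness \cite{bs6}, and described connected hyperbolic
Julia sets by means of external rays \cite{bs7}. The disconnected case was
investigated by Dujardin \cite{connex}, and its structure was determined, under
a condition on the Jacobian, by Dujardin and Lyubich \cite{DL}. The purpose of
this paper is to give a shorter and more elementary proof of the main theorem
of \cite{DL}.

\subsection{The one-dimensional model}
Consider a hyperbolic polynomial in one variable whose filled Julia set is
disconnected. Each component which is not a point eventually falls on one of
finitely many periodic components, and each of these contains an attracting
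periodic point. This is the easy case of a theory which, for general
polynomials, is due to Branner and Hubbard \cite{BH}, Qiu and Yin \cite{QY}, and
Kozlovski and van Strien \cite{KvS}. An invertible map has no strictly
preperiodic components, so in two variables a component can only converge to a
periodic one.

\subsection{Main result}
Let $f$ be a polynomial automorphism of $\C^2$ of dynamical degree $d\geq 2$.
Write $K^+$ and $K^-$ for the sets of points whose forward, respectively
backward, orbit is bounded, and put
\[
K=K^+\cap K^-,\qquad J^\pm=\partial K^\pm,\qquad J=J^+\cap J^-.
\]
The map $f$ is \emph{hyperbolic} if $J$ is a hyperbolic set. The stable and
unstable manifolds $W^s(x)$, $W^u(x)$ of a point $x\in J$ are then immersed
copies of $\C$, and their subsets are given the topology of $\C$.

A component of $J$ is \emph{leafwise bounded} if it is not a point and lies in a
compact subset of an unstable manifold. A \emph{quasi-solenoid} is a compact
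connected set $\Lambda\subset J$ which is invariant under an iterate of $f$, has
local product structure, and is such that for all $x\in\Lambda$ the set
$\Lambda\cap W^s(x)$ is totally disconnected, while $\Lambda\cap W^u(x)$ is
locally connected and unbounded in $W^u(x)$. If $C\subset K$ is connected,
$K(C)$ denotes the component of $K$ containing it.

\begin{mainthm}[Dujardin--Lyubich]
Assume that $f$ is hyperbolic, that $J$ is disconnected, and that
$\abs{\jac f}\leq 1/d$.
\begin{enumerate}[\rm (a)]
\item The set $J$ has uncountably many components. Each of them is of exactly
one of the following types: a point, a leafwise bounded component, or a
quasi-solenoid.
\item The quasi-solenoidal components are finite in number and periodic.
\item Every leafwise bounded component $C$ is wandering, and converges to a
quasi-solenoidal component $\Lambda$: if $k$ is the period of $\Lambda$ and
$\eta>0$, then $f^{kn}(C)\subset W^s_\eta(\Lambda)$ for all large $n$.
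\item The map $C\mapsto K(C)$ is a bijection, commuting with $f$, from the
components of $J$ onto those of $K$. If $C$ is a point, then $K(C)=C$. If $C$ is
leafwise bounded, then $K(C)$ is obtained by filling the holes of $C$ in its
unstable manifold, and, in the notation of {\rm (c)}, every neighborhood of
$K(\Lambda)$ contains $f^{kn}(K(C))$ for all large $n$.
\item If the property {\rm (NDH)} holds, then $K(\Lambda)$ contains an
attracting periodic point for every quasi-solenoidal component $\Lambda$.
\end{enumerate}
\end{mainthm}

The property (NDH), or non-divergence of holonomy, requires that stable
holonomies can be continued along paths in the unstable slices of $J$; see
Section~\ref{sec:NDH}. In \cite{DL} the inequality on the Jacobian is strict.

\subsection{Outline}
The proof in \cite{DL}, which is the only one we know of, begins with two
geometric facts. The stable slices of $J$ are totally disconnected, and its
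unstable slices have locally only finitely many large components. The central
part of that proof is then a classification of the \emph{semi-local components}
of $J^+$, that is, of its components in a large bidisk. Since stable leaves may
be tangent to the boundary of the bidisk, this requires a bound on their
degrees, a quantitative Reeb stability theorem, the extension of the stable
lamination constructed in \cite{LP}, and a dichotomy between thin and thick
components. Sizes are measured with the affine structure of the unstable leaves,
whose continuity must also be established.

We keep the two geometric facts, and prove them by elementary means in
Sections~\ref{sec:escape} and~\ref{sec:stable}. The classification of semi-local
components, and all the tools just listed, are replaced by the following
argument (Section~\ref{sec:components}).

Fix a small $r_0>0$, and call a component of $J$ \emph{large} if its diameter in
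$\C^2$ is at least $r_0$. A component which is not large lies in a local
unstable manifold. So the only components to understand are those whose iterates
are all large. The two geometric facts provide $\delta>0$ such that two large
components which come $\delta$-close are joined by a local stable manifold. Now
take many components whose iterates are all large, and apply $f^{-n}$. By
compactness, two of them come $\delta$-close. Applying $f^n$, we find that two
of the original components are at a distance exponentially small in $n$, which
is absurd for large $n$. Hence these components are finite in number. They are
the quasi-solenoids.

To pass from $J$ to $K$ we use the maximum principle and the simple connectivity
of the bidisk. Assertion (e) is proved in Section~\ref{sec:NDH} by comparing a
bounded unstable component with an unbounded one. If the bounded one contained
no Jordan curve, then holonomy would map it onto the unbounded one.

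The further results of \cite{DL}, such as the description of semi-local
components or the landing of external rays, are not needed here and are not
reproved.

\subsection*{Notes}
No result of \cite{DL} is used below, but several of its ideas are; the numbering
refers to the arXiv version. Lemma~\ref{lem:escape} is a reduced form of
\cite[Prop.~3.1]{DL}, with the same pull-back argument but without external
rays. It descends from the John property studied in \cite{CJY,bs7}. Using such an
estimate to obtain finiteness and local connectivity in the leaves, and then
matching large unstable pieces by holonomy, are ideas from
\cite[Thms.~3.6 and~6.3]{DL}. Lemma~\ref{lem:injective} corresponds to
\cite[Lem.~2.3 and Prop.~6.6]{DL}; we prove it with Eilenberg's classical method
of maps to the circle \cite{eilenberg}.

The threshold $1/d$ is due to Berger \cite[Prop.~4.3]{DL}. His argument uses the
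thermodynamic formalism, which we replace by a count of separated points in the
manner of Fathi \cite{fathi}. For related results on connectedness and local
connectedness in abstract hyperbolic systems, see Nekrashevych \cite{nek}.

\section{Preliminaries and notation}\label{sec:prelim}

\emph{Throughout the paper $f$ is hyperbolic and $\abs{\jac f}<1$.} Distances,
diameters and lengths are those of the Euclidean metric of $\C^2$. This section
lists the background results that we use.

\subsection{Complex H\'enon maps}
By \cite{FM} we may choose coordinates in which $f$ is a composition of H\'enon
maps. The following facts do not require hyperbolicity \cite{FM,bs1,smillie}.
\begin{itemize}
\item[(F1)] The set $K$ is compact and $K^-=J^-$. There is a closed bidisk
$\bb=\overline D\times\overline D$, containing $K$ in its interior, such that
$f(K^+\cap\bb)\subset\bb$ and $K^+$ is disjoint from
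$\partial D\times \overline D$.
\item[(F2)] The Green function $G=G^+$ is continuous, plurisubharmonic and
non-negative on $\C^2$. It satisfies $G\circ f=d\cdot G$ and $\set{G=0}=K^+$,
and its restriction to $K^-$ is proper.
\item[(F3)] The topological entropy of $f|_K$ is $\log d$.
\end{itemize}
For hyperbolic maps one has in addition the following \cite{bs1,bs2,bs3}.
\begin{itemize}
\item[(F4)] The set $J$ is an infinite, locally maximal hyperbolic set of saddle
type, and $f|_J$ is topologically mixing. Its stable manifolds lie in $J^+$.
\item[(F5)] The set $S$ of attracting periodic points is finite, and its basin is
$\Int K^+$.
\item[(F6)] The unstable manifolds of the points of $J$ are injectively immersed
copies of $\C$, and form a lamination of $J^-\setminus S$. This set is dense in
$J^-$.
\end{itemize}

A \emph{leaf} is an unstable manifold of a point of $J$. For $x\in J$, we denote
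by $J(x)$ the component of $x$ in $J$, and by $J^u(x)$ its component in
$J\cap W^u(x)$. Thus $J^u(x)\subset J(x)$.

\begin{lem}\label{lem:interior}
An open subset of a leaf which is contained in $K^+$ is disjoint from $J$, hence
is contained in $\Int K^+$.
\end{lem}

\begin{proof}
Such a set lies in $K$, so the maps $f^n$ are uniformly bounded on it. If it
contained a point $x\in J$, the Cauchy estimates would contradict the expansion
along $E^u(x)$. The last assertion follows because leaves lie in $J^-$.
\end{proof}

\subsection{Hyperbolicity and local product structure}
We refer to \cite{KH} for the general theory. For $x\in J$ let
\[
W^s_\e(x)=\set{y\in\C^2:\ \abs{f^n(y)-f^n(x)}\leq\e\text{ for all }n\geq0},
\]
and define $W^u_\e(x)$ in the same way with $f^{-1}$. For $E\subset J$, let
$W^{s/u}_\e(E)$ be the union of these sets over $x\in E$. We fix a small $\e$.
Then $W^{s/u}_\e(x)$ is a compact neighborhood of $x$, of uniform size, in
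$W^{s/u}(x)$. In particular its intrinsic and ambient topologies agree. There
are $c>0$ and $\lambda<1$ such that for $x\in J$ and $n\geq0$,
\begin{equation}\label{eq:contraction}
\diam f^n(W^s_\e(x))\leq c\lambda^n,\qquad
\diam f^{-n}(W^u_\e(x))\leq c\lambda^n,
\end{equation}
and the derivative of $f^{-n}$ along $W^u_\e(x)$ is at most $c\lambda^n$. If
$\norm{Df^n|_{E^s}}=O(\sigma_0^n)$, then the first diameter is uniformly
$O(\sigma^n)$ for every $\sigma>\sigma_0$.

The set $W^u_\e(J)$ is backward invariant. It is also a neighborhood of $J$ in
$J^-$, because an unstable plaque passing near $x\in J$ crosses $W^s_\e(x)$ near
$x$, at a point of $J^+\cap J^-$. Hence every compact set
$Q\subset J^-\setminus S$ is mapped into $W^u_\e(J)$ by some backward iterate.
It follows that there is a constant $c_Q$ such that
\begin{equation}\label{eq:length}
\length(f^{-n}(\gamma))\leq c_Q\lambda^n\length(\gamma)
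\end{equation}
for all $n\geq 0$ and all leafwise paths $\gamma\subset Q$. In particular, if $E$
is a bounded subset of a leaf, then $\diam f^{-n}(E)\to0$.

If $x,y\in J$ are close enough, then $W^s_\e(x)\cap W^u_\e(y)$ consists of one
point $[x,y]$, which belongs to $J$ and depends continuously on $(x,y)$. A subset
of $J$ has \emph{local product structure} if it contains $[x,y]$ whenever $x$ and
$y$ are sufficiently close points of it. For $z\in J$ and small $\rho$, put
$U=J\cap W^u_\rho(z)$ and $T=J\cap W^s_\rho(z)$. The map $(u,t)\mapsto[u,t]$
identifies $U\times T$ with a compact neighborhood of $z$ in $J$, which we call
a \emph{box} centered at $z$. In these coordinates
\[
U\times\set{t}\subset W^u_\e(t)\qquad\text{and}\qquad [(u,t),(u',t')]=(u,t').
\]

\subsection{Continua}
A \emph{continuum} is a non-empty compact connected metric space. We use the
following textbook facts \cite{nadler}.
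\begin{itemize}
\item If a continuum $\Gamma$ is not contained in a closed set $F$, then each
component of $\Gamma\cap F$ meets $\partial F$ (\emph{boundary bumping}). In
particular, a closed subset of $\C$ which is not totally disconnected contains a
non-trivial continuum.
\item In a compact metric space, every sequence of continua has a subsequence
converging to a continuum in the Hausdorff topology, and any two components are
separated by a partition into two compact sets.
\item A space in which every point has arbitrarily small connected neighborhoods
is locally connected. Connected open subsets of a locally connected continuum are
arcwise connected.
\end{itemize}

\section{Unstable slices}\label{sec:escape}

\subsection{Short paths away from $K^+$}

\begin{lem}\label{lem:escape}
There is a constant $M$ with the following property. If $m\geq0$ and $z\in J^-$
satisfies $0<G(z)\leq d^{-m}$, then $z$ is joined to $\set{G=d^{-m}}$ by a
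leafwise path which avoids $K^+$ and has length at most $M\lambda^m$.
\end{lem}

\begin{proof}
The set $F=J^-\cap\set{1\leq G\leq d}$ is compact by (F2). Let $z\in F$, let
$W\simeq\C$ be its leaf, and let $\Omega$ be the component of $z$ in
$W\setminus K^+$. The function equal to $G$ on $\Omega$ and to $0$ on
$W\setminus\Omega$ is subharmonic. It is not constant, because $W$ meets $J$, so
it is unbounded by Liouville's theorem. Thus a smooth path in $\Omega$ joins $z$
to $\set{G>d}$.

This path lifts to the nearby leaves. By compactness of $F$, there are a number
$\ell$ and a compact set $Q\subset J^-\setminus K^+$ such that every point of $F$
is joined to $\set{G=d}$ by a leafwise path in $Q$ of length at most $\ell$.

Apply $f^{-n}$ and use \eqref{eq:length}. Every point of $J^-$ at which
$d^{-n}\leq G\leq d^{1-n}$ is joined to $\set{G=d^{1-n}}$ by a leafwise path
which avoids $K^+$ and has length at most $c_Q\ell\lambda^n$. Concatenating such
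paths, we reach $\set{G=d^{-m}}$ with total length at most
$c_Q\ell\sum_{n>m}\lambda^n$.
\end{proof}

\subsection{Continua crossing an annulus}
A continuum \emph{crosses} a closed annulus if it is contained in the annulus and
meets both boundary circles.

\begin{prop}\label{prop:crossing}
Let $A$ be a closed round annulus in a leaf $W\simeq\C$. Every family of pairwise
disjoint continua in $J$ which cross $A$ is finite.
\end{prop}

\begin{proof}
Let $Q\subset Q'\subset\Int A$ be compact neighborhoods of the middle circle of
$A$, with $Q\subset\Int Q'$. Choose $m$ so large that a leafwise path of length
at most $M\lambda^m$ starting in $Q$ stays in $Q'$. By Lemma~\ref{lem:escape},
every component of $(\Int A)\setminus K^+$ which meets $Q$ also meets
$Q'\cap\set{G=d^{-m}}$. The latter is a compact subset of
$(\Int A)\setminus K^+$, so there are only finitely many such components. By
Lemma~\ref{lem:interior}, their closures cover the intersection of $J$ with the
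middle circle.

Suppose that the family is infinite. Then three of its members
$\Gamma_1,\Gamma_2,\Gamma_3$ meet the closure of the same component $\Omega$.
Choose pairwise disjoint connected sets $V_i\supset\Gamma_i$, open in $A$, and a
path $\tau\subset\Omega$ which meets all three. As $\tau$ is disjoint from $J$,
the continuum $\Gamma_i$ lies in a component of $V_i\setminus\tau$. This
component is open in $A$, so it contains a simple arc $\gamma_i$ which joins the
two boundary circles through $\Int A$.

The three arcs cut $A$ into three sectors, and $\tau$ lies in one of them, say
the one between $\gamma_1$ and $\gamma_2$. So $\gamma_1\cup\gamma_2$ separates
$\tau$ from $\gamma_3$ in $A$. But $\tau\cup V_3$ is connected, contains
$\gamma_3$, and avoids $\gamma_1\cup\gamma_2$. This is a contradiction.
\end{proof}

\section{Stable slices}\label{sec:stable}

This is the only place where the Jacobian is compared with the degree.

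\begin{prop}\label{prop:stable}
If $\abs{\jac f}\leq1/d$, then $J\cap W^s(x)$ is totally disconnected for every
$x\in J$.
\end{prop}

\begin{proof}
The angle between $E^s$ and $E^u$ is bounded from below, so, uniformly in
$x\in J$,
\[
\norm{Df^n|_{E^s(x)}}\cdot\norm{Df^n|_{E^u(x)}}=O(\abs{\jac f}^n).
\]
Hence $\norm{Df^n|_{E^s}}=O((\lambda/d)^n)$. So there are $\sigma<1/d$ and $c'>0$
such that $\diam f^n(W^s_\e(x))\leq c'\sigma^n$ for all $x\in J$ and $n\geq0$.

If the proposition fails, some $J\cap W^s(x)$ contains a non-trivial continuum
$\Gamma$. After iterating, we may assume that $\Gamma\subset W^s_{\e/2}(x)$. Let
$y,z\in\Gamma$ satisfy $\abs{f^{-j}(y)-f^{-j}(z)}\leq\e$ for $0\leq j\leq n$.
Then $f^{-n}(z)\in W^s_\e(f^{-n}(y))$, and therefore $\abs{y-z}\leq c'\sigma^n$.

Since $\Gamma$ is connected, the distance to a given point of $\Gamma$ takes on
$\Gamma$ all the values in some interval $[0,\ell]$, with $\ell>0$. Choose one
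point for each multiple of $2c'\sigma^n$ in this interval. We obtain at least
$\ell/(2c'\sigma^n)$ points, and by the previous paragraph they are
$(n+1,\e)$-separated for $f^{-1}$. Thus the entropy of $f|_J$ is at least
$\log(1/\sigma)>\log d$, contrary to (F3).
\end{proof}

\begin{cor}\label{cor:small}
If $\abs{\jac f}\leq1/d$, every continuum in a box $U\times T$ is of the form
$\Gamma\times\set{t}$. Moreover, there is $r_0>0$ such that every continuum in
$J$ of diameter at most $r_0$ lies in $W^u_\e(t)$ for some $t\in J$.
\end{cor}

\begin{proof}
The projection of the continuum to $T$ is connected, so it is a point. For the
second assertion, use a Lebesgue number of the cover of $J$ by the interiors of
the boxes.
\end{proof}

\section{Components of $J$ and $K$}\label{sec:components}

\emph{From now on $f$ satisfies the assumptions of the Main Theorem.}

\subsection{Large components}
For $0<r\leq r_0$, define
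\[
L_r=\set{x\in J:\ \diam J(x)\geq r},\qquad L=L_{r_0}.
\]
The set $L_r$ is a union of components of $J$. It is compact, as one sees by
taking Hausdorff limits of components.

For $x\in L_r$, let $\Gamma_r(x)$ be the component of $x$ in
$J\cap\overline B(x,r/3)$. This ball does not contain $J(x)$, so $\Gamma_r(x)$
reaches its boundary. Thus $\Gamma_r(x)$ is a continuum in $L_r$ of diameter at
least $r/3$. By Corollary~\ref{cor:small} it is also a continuum of the leaf
$W^u(x)$, so $\Gamma_r(x)\subset J^u(x)$.

\begin{lem}\label{lem:lc}
For every leaf $W$ and every $0<r\leq r_0$, the set $L_r\cap W$ is locally
connected. So are $J(x)\cap W^u(x)$ and $J^u(x)$, for every $x\in J$.
\end{lem}

\begin{proof}
Let $z\in L_r\cap W$. Let $\Delta\subset W$ be any closed round disk centered at
$z$ with $\diam\Delta<r/3$, and let $\Delta'$ be the concentric open disk of half
the radius. If $x\in L_r\cap\Delta$, then $\Gamma_r(x)$ is not contained in
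$\Delta$. By boundary bumping, every component of $L_r\cap\Delta$ therefore meets
$\partial\Delta$. By boundary bumping again, a component which meets $\Delta'$
contains a continuum crossing the annulus $\Delta\setminus\Delta'$.

By Proposition~\ref{prop:crossing}, only finitely many components meet $\Delta'$.
They are compact and disjoint, so the one containing $z$ is a neighborhood of $z$
in $L_r\cap W$. As $\Delta$ is arbitrarily small, the first assertion follows.

The second one is trivial if $J(x)=\set{x}$. Otherwise, for small $r$, both sets
are unions of components of $L_r\cap W^u(x)$, hence are open in it.
\end{proof}

\begin{lem}\label{lem:bracket}
There is $\delta>0$ such that if $x,y\in L$ and $\abs{x-y}<\delta$, then
$[x,y]\in J(y)$.
\end{lem}

\begin{proof}
By compactness of $L$, it suffices to prove that $[x,y]\in J(y)$ when $x,y\in L$
are close enough to a given point $z\in L$. Let $U\times T$ be a box centered at
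$z$, and choose $r\leq r_0$ such that this box contains $J\cap\overline B(z,r)$.

If $x=(u,t)\in L$ and $\abs{x-z}\leq r/2$, then $\Gamma_r(x)$ lies in the box. It
is therefore of the form $\Gamma\times\set{t}$, where $\Gamma\subset U$ is a
continuum containing $u$. Since $\diam\Gamma_r(x)\geq r/3$ and the bracket is
uniformly continuous, $\diam\Gamma\geq r'$ for some $r'\in(0,r_0]$ which does not
depend on $x$. Hence $u\in L_{r'}$.

By Lemma~\ref{lem:lc}, the point $z$ has a connected neighborhood $V\subset U$ in
$L_{r'}\cap W^u(z)$. If $x=(u,t)$ and $y=(u',t')$ are points of $L$ close enough
to $z$, then $u,u'\in V$. So the connected set $V\times\set{t'}\subset J$
contains both $y$ and $[x,y]=(u,t')$.
\end{proof}

\subsection{Components of $J$}\label{subs:J}
We prove assertions (a), (b) and (c). Let
\[
X=\bigcap_{n\in\Z}f^n(L).
\]
This compact invariant set is the union of the components of $J$ whose iterates
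all have diameter at least $r_0$.

\medskip\noindent\emph{Step 1: a component outside $X$ is a point or is leafwise
bounded, while $J^u(x)$ is unbounded in its leaf for every $x\in X$.}

A component outside $X$ has an iterate of diameter less than $r_0$, which lies in
a local unstable manifold by Corollary~\ref{cor:small}. This gives the first
claim. If $x\in X$, then for every $n$ the set $f^{-n}(J^u(x))$ contains
$\Gamma_{r_0}(f^{-n}(x))$. So its diameter does not tend to $0$, and $J^u(x)$
cannot be bounded in its leaf.

\medskip\noindent\emph{Step 2: the set $X$ has finitely many components, and they
are quasi-solenoids.}

Let $\delta$ be given by Lemma~\ref{lem:bracket}. Choose $N$ such that among any
$N$ points of $J$, two are at distance less than $\delta$. Suppose that
$x_1,\ldots,x_N\in X$ lie in distinct components, and choose $n$ such that
\begin{equation}\label{eq:gap}
c\lambda^n<\min_{i\neq j}\dist(x_i,J(x_j)).
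\end{equation}
For some $i\neq j$, the points $x=f^{-n}(x_i)$ and $y=f^{-n}(x_j)$ satisfy
$\abs{x-y}<\delta$. They belong to $L$, so $[x,y]\in J(y)\cap W^s_\e(x)$. By
\eqref{eq:contraction}, $f^n([x,y])$ is a point of $J(x_j)$ at distance at most
$c\lambda^n$ from $x_i$. This contradicts \eqref{eq:gap}.

So $X$ has fewer than $N$ components. They are permuted by $f$, hence periodic.
Each of them has local product structure by Lemma~\ref{lem:bracket}. Its stable
slices are totally disconnected by Proposition~\ref{prop:stable}. Its unstable
slices are locally connected by Lemma~\ref{lem:lc}, and unbounded by Step~1.

This proves (b) and the trichotomy in (a), the three types being mutually
exclusive by definition.

\medskip\noindent\emph{Step 3: leafwise bounded components wander and converge.}

Let $C$ be such a component. It is not periodic, since $\diam f^{-n}(C)\to0$.
Hence its iterates are pairwise disjoint.

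If $n\geq 0$ and $\diam f^n(C)\leq r_0$, then $\diam C\leq c\lambda^n$ by
Corollary~\ref{cor:small} and \eqref{eq:contraction}. So there is $n_0$ such that
$f^n(C)\subset L$ for all $n\geq n_0$. For $m\geq n_0$ we get
\[
f^m(C)\subset\bigcap_{\abs{j}\leq m-n_0}f^j(L),
\]
and the compact sets on the right decrease to $X$.

Reduce $\delta$ so that the $\delta$-neighborhoods of the components of $X$ are
disjoint, and let $m$ be a large common multiple of their periods. The connected
set $f^m(C)\subset L$ then lies in the $\delta$-neighborhood of a single
component $\Lambda$ of $X$. Given $x\in f^m(C)$, pick $y\in\Lambda$ with
$\abs{x-y}<\delta$. Then $[x,y]\in\Lambda$ by Lemma~\ref{lem:bracket}, and
$x\in W^s_\e([x,y])$. Thus $f^m(C)\subset W^s_\e(\Lambda)$, and (c) follows from
\eqref{eq:contraction}.

\medskip\noindent\emph{Step 4: uncountably many components are points.}

We first note that $X\neq J$. Otherwise, by Step~2, the components of $J$ would
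be open and periodic. As there are at least two of them, $f|_J$ would not be
mixing.

Since $f|_J$ is mixing and $J$ is infinite, $J$ has no isolated point. By Baire's
theorem, the set $\mathcal R$ of points whose $\alpha$-limit set and
$\omega$-limit set both equal $J$ is a dense $G_\delta$ in $J$, hence is
uncountable. A point of $\mathcal R$ does not belong to $X$. By Step~3, it does
not belong to a leafwise bounded component either. So it is a component by
itself, and (a) is proved. \qed

\subsection{Components of $K$}
We turn to assertion (d).

\begin{lem}\label{lem:injective}
If two points $x,y\in J$ lie in the same component of $K$, then they lie in the
same component of $J$.
\end{lem}

\begin{proof}
Let $Y=J^+\cap\bb$. By (F1), the compact sets $f^n(Y)$ decrease to $J$. A
decreasing intersection of continua is a continuum, so it suffices to show that
$x$ and $y$ lie in the same component of $f^n(Y)$ for each $n$. Replacing them by
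$f^{-n}(x)$ and $f^{-n}(y)$, we are reduced to $n=0$.

Let $E$ be the closure of $\bb\setminus K^+$. Then $J\subset E\cap K^+\subset Y$.
Moreover $E$ is connected. Indeed, by the maximum principle, in each horizontal
disk of $\bb$ every component of $\set{G>0}$ reaches
$\partial D\times\overline D$, which is a connected subset of $\bb\setminus K^+$.

Suppose that $x$ and $y$ lie in different components of $Y$. Then there is a
continuous function $\varphi\colon\bb\to\R$ with $\varphi(Y)\subset\set{0,1}$ and
$\varphi(x)\neq\varphi(y)$. The map $\bb\to\R/\Z$ which equals $\varphi \bmod 1$
on $K^+\cap\bb$ and $0$ on $E$ is well defined and continuous. Since $\bb$ is
convex, it lifts to a continuous function $\theta\colon\bb\to\R$. On $E$ the
function $\theta$ takes integer values, so $\theta(x)=\theta(y)$. On $K$ the
function $\theta-\varphi$ takes integer values, so it has the same value at $x$
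and $y$. Hence $\varphi(x)=\varphi(y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm (d)}]
Every point of $K\setminus S$ lies on a leaf, leaves are contained in
$K^-=J^-$, and a path cannot leave $K^+$ without meeting $J^+$. Therefore:
\begin{itemize}
\item[$(*)$] a leafwise path starting in $K\setminus S$ remains in $K$ at least
until it first meets $J$.
\end{itemize}
Since every leaf meets $J$, the component in $K$ of any point of $K\setminus S$
meets $J$. A point $a\in S$ lies in $J^-\cap\Int K^+$, so by (F6) it is a limit
of points of $K\setminus S$. A Hausdorff limit of their components joins $a$ to
$J$ inside $K$. Thus $C\mapsto K(C)$ is surjective. It is injective by
Lemma~\ref{lem:injective}, and it commutes with $f$ because $J$ and $K$ are
invariant.

Now let $C$ be a point component or a leafwise bounded one, and let $W$ be its
leaf. Let $\Omega$ be the unbounded component of $W\setminus C$, so that
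$\widehat C=W\setminus\Omega$ is the continuum obtained by filling the holes of
$C$. By the maximum principle $G$ vanishes on $\widehat C$, so
$\widehat C\subset K(C)$.

Conversely, let $z\in K(C)\setminus S$. Since $K(C)\cap J=C$, by $(*)$ a leafwise
path starting at $z$ remains in $K$ until it meets $C$. In particular $z\in W$.
If $z$ were in $\Omega$, we would get $\Omega\subset K$, hence $W\subset K$,
contrary to Liouville's theorem. So
$\widehat C\subset K(C)\subset\widehat C\cup S$. As $S$ is finite and $K(C)$ is
connected, $K(C)=\widehat C$.

Finally, in the situation of (c), every Hausdorff cluster value of the sequence
$f^{kn}(K(C))$ is a continuum in $K$ which meets $\Lambda$. It is therefore
contained in $K(\Lambda)$, which gives the last assertion.
\end{proof}

\section{Non-divergence of holonomy and attracting points}\label{sec:NDH}

\subsection{The NDH property}
Let $x,y\in J$ with $y\in W^s(x)$. Sliding along stable manifolds defines a
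homeomorphism from a neighborhood of $x$ in $J\cap W^u(x)$ onto a neighborhood of
$y$ in $J\cap W^u(y)$. It is called a \emph{stable holonomy}, and is given by
\[
z\longmapsto f^{-n}\big([f^n(z),f^n(y)]\big)
\]
for any large $n$. The germ of a stable holonomy at a point depends only on this
point and on its image.

Let $\gamma$ be a path in $J^u(x)$ starting at $x$. A \emph{continuation} of the
holonomy along $\gamma$ is given by a path $\widetilde\gamma$ in $J^u(y)$,
starting at $y$, which near each parameter value is the image of $\gamma$ under a
stable holonomy. For two such lifts of $\gamma$, the set of parameters where they
agree is open and closed. So the continuation is unique if it exists. Following
\cite[\S 8.1]{DL}, we say that (NDH) holds if it exists for all $x$, $y$ and
$\gamma$.

\subsection{Existence of an attracting point}

\begin{lem}\label{lem:jordan}
Assume {\rm (NDH)}. If $x\in J\setminus X$ lies on the stable manifold of a point
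$y\in X$, then $J(x)$ contains a Jordan curve.
\end{lem}

\begin{proof}
By Step~1 of \S\ref{subs:J} and Lemma~\ref{lem:lc}, $C=J(x)=J^u(x)$ is a locally
connected continuum. Suppose that it contains no Jordan curve. Then any two of
its points are joined by a unique arc in $C$. For $z\in C$, continue the holonomy
from $x$ to $y$ along the arc from $x$ to $z$, and call $h(z)\in J^u(y)$ the
endpoint.

The map $h$ is locally the restriction of a stable holonomy. Indeed, let $g$ be a
stable holonomy sending $z$ to $h(z)$, and let $V$ be an arcwise connected
neighborhood of $z$ in $C$ on which $g$ is defined. For $z'\in V$, the arcs from
$x$ to $z$ and from $x$ to $z'$ coincide up to a point $p$, after which both stay
in $V$. Uniqueness of continuation gives $h(p)=g(p)$, and then $h(z')=g(z')$.

In particular $h$ is continuous, so $h(C)$ is compact in the leaf of $y$. It is
also open in $J^u(y)$. To see this, keep the same notation, and use
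Lemma~\ref{lem:lc} to choose a small connected neighborhood $V'$ of $h(z)$ in
$J^u(y)$. The set $g^{-1}(V')$ is connected and contains $z$, so it lies in $C$,
and it lies in $V$ if $V'$ is small enough. Hence $V'\subset h(C)$.

By connectedness $h(C)=J^u(y)$. This is impossible, because $J^u(y)$ is unbounded
by Step~1 of \S\ref{subs:J}.
\end{proof}

\begin{proof}[Proof of {\rm (e)}]
Let $\Lambda$ be a quasi-solenoidal component of period $k$, and let
$y\in\Lambda$. Take $w$ close to $y$ in the dense set $\mathcal R$ of
\S\ref{subs:J}, and put $x=[y,w]\in W^s(y)\cap W^u(w)$. The $\alpha$-limit set of
$x$ is that of $w$, namely $J$, so $x\notin X$.

By Lemma~\ref{lem:jordan}, the component $C=J(x)$ contains a Jordan curve. The
open disk which this curve bounds in $W^u(x)$ lies in $K(C)$ by (d). By
Lemma~\ref{lem:interior} and (F5), it lies in the basin of $S$. Thus the
continuum $K(C)$ contains both a point of $W^s(y)$ and a point attracted to $S$.
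Any Hausdorff cluster value of $f^{kn}(K(C))$ is then a continuum in $K$ which
meets both $\Lambda$ and $S$. Hence $K(\Lambda)$ contains an attracting periodic
point, and the proof of the Main Theorem is complete.
\end{proof}

\end{document}
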